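\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\B{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand{\les}{\lesssim}

\begin{document}
\title[Dimension-Free Bounds for Radial Maximal Operators]{A Characterization of Dimension-Free $L^2$ Bounds for Radial Maximal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25}
\begin{abstract}
Let $b$ be a bounded function on the line. We show that the $L^2(\R^d)$ norm of the maximal operator $\sup_t|b(\sqrt{-\Delta}-t)f|$ converges, as $d\to\infty$, to the total variation of the Fourier transform of $b$. The same formula, with the Mellin transform, holds for dilates of functions of $(-\Delta)^{a/2}$ as $a,d\to\infty$. For multipliers of Bochner-Riesz type it holds with $a=1$ up to a doubly logarithmic error. In particular, the best dimension-free $L^2$ bound for the maximal Bochner-Riesz operator of order $\lambda$ is $\frac1{\pi\lambda}+O(\log\frac1\lambda)$. For general multipliers and fixed $a$, we show that the Mellin condition is not necessary.
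\end{abstract}
\maketitle

\section{Introduction}
For a bounded measurable function $m$ on $(0,\infty)$, consider the maximal operator
\[
M_mf(x)=\sup_{t>0}|m(|D|/t)f(x)|,\qquad |D|=\sqrt{-\Delta},
\]
on $\R^d$. Throughout, the norm of a maximal operator is the supremum of the norms obtained from finite sets of parameters $t$, and $\|\cdot\|_{(d)}$ denotes this norm on $L^2(\R^d)$.

When $m$ has compact support and $p$ is far from $2$, several characterizations are known. Garrig\'os and Seeger \cite{GaSeM} treated radial $L^p$ functions for $1<p<\frac{2d}{d+1}$. Kim \cite{Kim} treated radial functions for $p>\frac{2d}{d-1}$ and, by means of an inequality of Heo, Nazarov, and Seeger \cite{HNS}, all functions for $d\ge4$ and $p>\frac{2(d-1)}{d-3}$. For $p<2$ non-radial functions behave worse, as Tao \cite{Tao} discovered; see \cite{GW} for recent work in the plane.

None of these results reaches $p=2$, where the multiplier $m=1_{(0,1)}$ leads to the problem of almost everywhere convergence of spherical partial integrals. The standard tool on $L^2$ is the Mellin transform method of Cowling and Mauceri \cite{CM,Cow}. For $b\in L^\infty(\R)$, put
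\[
\|b\|_B=\|\mu\|\quad\text{if}\quad b(v)=\int e^{isv}\,d\mu(s)\ \text{ a.e.}
\]
for a finite measure $\mu$, and $\|b\|_B=\infty$ otherwise. Let $\|m\|_\B=\|m\circ\exp\|_B$. For $H=|D|^a$ or $H=a\log|D|$, where $a>0$, we write
\[
M_{b,H}f=\sup_{t\in\R}|b(H-t)f|.
\]
Since $|b(H-t)f|\le\int|e^{isH}f|\,d|\mu|(s)$, we have
\begin{equation}\label{eqn:upper}
\|M_{b,H}\|_{(d)}\le\|b\|_B,\qquad\text{and in particular}\qquad \|M_m\|_{(d)}\le\|m\|_\B .
\end{equation}
These bounds do not depend on the dimension. Criteria with this property are the first step in the study of maximal functions over convex bodies \cite{Bou,Car}.

The proof of \eqref{eqn:upper} uses nothing about the Laplacian except that it is self-adjoint. Our main result is that the bound is nevertheless exact in high dimensions, for every multiplier.

\begin{thm}\label{thm:main}
\textup{(i)} For every $b\in L^\infty(\R)$ and every $a>0$,
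\[
\lim_{d\to\infty}\|M_{b,|D|^a}\|_{(d)}=\|b\|_B .
\]
Thus $M_{b,|D|^a}$ is bounded on $L^2(\R^d)$ uniformly in $d$ if and only if $b$ is the Fourier transform of a finite measure.

\textup{(ii)} Let $m\in L^\infty(0,\infty)$ and $m_a(r)=m(r^a)$. Then
\[
\sup_{a,d}\|M_{m_a}\|_{(d)}=\lim_{a,d\to\infty}\|M_{m_a}\|_{(d)}=\|m\|_\B .
\]
\end{thm}

The closest earlier results that we know concern particular multipliers. Menshov's examples (see \cite{KS}) show that \eqref{eqn:upper} gives the right order of growth for partial sums of general orthogonal series. For the Schr\"odinger maximal function, the critical Sobolev exponent $\frac{d}{2(d+1)}$ of Bourgain \cite{BouS} and Du and Zhang \cite{DZ} tends to the exponent $\frac12$ given by \eqref{eqn:upper}.

For multipliers of Bochner-Riesz type, the power $a$ in (ii) is not needed.

\begin{thm}\label{thm:symbol}
Let $N\ge100$. Suppose that $m\in C^3$ is supported in $[\frac12,2]$ and that
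\[
|m^{(j)}(r)|\le(N^{-1}+|1-r|)^{-j},\qquad 0\le j\le3 .
\]
Then for all sufficiently large $d$,
\[
\|m\|_\B-C\log\log N\le\|M_m\|_{(d)}\le\|m\|_\B ,
\]
where $C$ is an absolute constant.
\end{thm}

In this class $\|m\|_\B$ can be of size $\log N$. For the multipliers $m^\lambda(r)=(1-r^2)_+^\lambda$ we obtain the sharp constant.

\begin{cor}\label{cor:BR}
For $0<\lambda\le\frac13$,
\[
\sup_d\|M_{m^\lambda}\|_{(d)}=\frac1{\pi\lambda}+O\Big(\log\frac1\lambda\Big).
\]
\end{cor}

For rougher multipliers the power $a$ is essential, because there are dimension-free maximal inequalities beyond \eqref{eqn:upper}.

\begin{thm}\label{thm:beyond}
There is a bounded $m$ supported in $[\frac12,2]$ with $\sup_d\|M_m\|_{(d)}<\infty$ and $\|m\|_\B=\infty$.
\end{thm}

We stress that the dimension in our lower bounds depends on the multiplier. We do not characterize $L^2$ boundedness in a fixed dimension, and we do not decide whether spherical partial integrals converge almost everywhere.

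The lower bounds come from one proposition. By a torus we mean a finite product of circles of arbitrary lengths, with normalized measure. A \emph{pair of energy $E$} consists of a trigonometric polynomial $f$ on a torus, with $\|f\|_2=1$ and frequencies in $\{|\xi|^2\le E\}$, and a measurable function $V$ on that torus taking finitely many values in $[0,E]$. Its correlation is
\[
\Gamma_{f,V}(s)=\int e^{-isV(x)}\,e^{-is\Delta}f(x)\,\overline{f(x)}\,dx .
\]
Clearly $|\Gamma_{f,V}|\le1$. It turns out that the phase of $\Gamma_{f,V}$ can be prescribed.

\begin{prop}\label{prop:key}
Let $W\ge1$ and $0<\eta<1$. Let $\phi(s)=\int_{-\Omega}^{\Omega}g(\omega)e^{i\omega s}d\omega$ be real valued, with $\|g\|_1\le W$. For every $\kappa\in L^1(\R)$ there is a pair $(f,V)$ of energy $C\Omega(W/\eta)^{66}$ such that
\[
\Big|\int\kappa\,\Gamma_{f,V}\Big|\ge\Big|\int\kappa\,e^{i\phi}\Big|-C\eta\|\kappa\|_1 .
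\]
Here $C$ is an absolute constant.
\end{prop}

To prove it we construct two eigenfunctions of a flat torus that behave like the two lowest states of a slightly asymmetric double well, and then take tensor powers. The construction borrows three ideas. One is to store a phase redundantly in a product of superpositions, as in quantum codes \cite{Shor}. Another is to make an evolving state stationary by adjoining a clock \cite{PW}. The third is to approximate Hermite polynomials by symmetric functions \cite{Bec}.

In Sections \ref{sec:main} and \ref{sec:BR} we deduce Theorems \ref{thm:main} and \ref{thm:symbol} and Corollary \ref{cor:BR} from Proposition \ref{prop:key}. Section \ref{sec:beyond} contains the proof of Theorem \ref{thm:beyond}. The eigenfunctions are constructed in Section \ref{sec:eigen}, and Proposition \ref{prop:key} is proved in Section \ref{sec:key}. The constants in $\les$, $\approx$ and $O(\cdot)$ are absolute.

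\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
If $b=m\circ\exp$, then $M_{m_a}=M_{b,a\log|D|}$. So in both parts we need a lower bound for $\|M_{b,H}\|_{(d)}$.

We first reduce to Schwartz functions. If $\rho\in L^1(\R)$ and $h(v)=\int e^{isv}d\nu(s)$, then
\begin{align*}
(\rho*b)(H-t)f&=\int\rho(v)\,b(H-t-v)f\,dv,\\
(hb)(H-t)f&=\int e^{-ist}\,b(H-t)e^{isH}f\,d\nu(s).
\end{align*}
Minkowski's inequality gives
\begin{equation}\label{eqn:module}
\|M_{\rho*b,H}\|_{(d)}\le\|\rho\|_1\|M_{b,H}\|_{(d)},\qquad
\|M_{hb,H}\|_{(d)}\le\|h\|_B\|M_{b,H}\|_{(d)} .
\end{equation}
Let $\rho_\epsilon$ be a Gaussian approximate identity and $b_\epsilon(v)=e^{-\epsilon v^2}(\rho_\epsilon*b)(v)$. These are Schwartz functions, and by \eqref{eqn:module} their maximal norms do not exceed that of $b$. They converge to $b$ as distributions, so $\|b\|_B\le\liminf_{\epsilon\to0}\|b_\epsilon\|_B$ by weak-$*$ compactness. We may therefore assume that
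\[
b(v)=\int\kappa(s)e^{isv}ds,\qquad\kappa\in\mathcal S(\R).
\]

We use the easy half of the transference theorem of \cite{KT}. Let $F$ be a trigonometric polynomial on a torus of dimension at most $d$, regarded as a function on $\R^d$. Let $T_1,\dots,T_k$ be Fourier multiplier operators whose symbols are bounded, and continuous at the frequencies of $F$. Then
\begin{equation}\label{eqn:transfer}
\big\|\max_j|T_jF|\big\|_{2}\le\big\|\max_j|T_j|\big\|_{(d)}\|F\|_2 ,
\end{equation}
with the $L^2$ norms taken on the torus. Indeed, let $\chi_\epsilon=\epsilon^{d/2}\chi(\epsilon\,\cdot)$ for a Schwartz function with $\|\chi\|_2=1$. By Plancherel's theorem $T_j(\chi_\epsilon F)-\chi_\epsilon T_jF\to0$ in $L^2(\R^d)$, and \eqref{eqn:transfer} follows as $\epsilon\to0$.

Now let $(f,V)$ be any pair, and write $f=\sum_yf_y$ with $-\Delta f_y=yf_y$. The function $G=\sum_yb(y-V)f_y$ satisfies
\begin{equation}\label{eqn:G}
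\|G\|_2\ge|\langle G,f\rangle|=\Big|\int\kappa\,\Gamma_{f,V}\Big| .
\end{equation}
Add one variable and put $F(x_0,x)=e^{i\delta Kx_0}f(\delta x)$. On the term of $F$ that comes from $f_y$, the operator $|D|$ acts as $\delta(K^2+y)^{1/2}$. In case (i) define $\delta$ by $\frac a2\delta^aK^{a-2}=1$. In case (ii) take $\delta=1$ and $K^2=a/2$. In both cases $H$ acts on that term as
\[
t_K+y+o(1),\qquad K\to\infty,
\]
where $t_K$ does not depend on $y$. Apply \eqref{eqn:transfer} with the finitely many parameters $t=t_K+V(\delta x)$, and let $K\to\infty$. This shows that the lower limit of $\|M_{b,H}\|_{(d)}$ is at least $\|G\|_2$, as $d\to\infty$ in (i) and as $a,d\to\infty$ in (ii).

By \eqref{eqn:G} and Proposition \ref{prop:key}, the lower limit is at least $|\int\kappa e^{i\phi}|$ for every real $\phi$ whose Fourier transform is integrable and compactly supported. Such functions approximate $-\arg\kappa$ in $L^1(|\kappa|\,ds)$. Hence the lower limit is at least $\|\kappa\|_1=\|b\|_B$. Together with \eqref{eqn:upper}, this proves the theorem. \qed

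\section{Bochner-Riesz multipliers}\label{sec:BR}
We shall use the standard inequality
\begin{equation}\label{eqn:carlson}
\|h\|_B\les\|h\|_2^{1/2}\|h'\|_2^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:symbol}}
Put $\Lambda=\log N$. Let $\beta(v)=m(\sqrt{1+v})$ for $v>-1$, and $\beta(v)=0$ otherwise. Then $|\beta^{(j)}(v)|\les(N^{-1}+|v|)^{-j}$ for $j\le3$. It follows that the compactly supported function
\[
m(e^{v/2})-\beta(v)=\beta(e^v-1)-\beta(v)
\]
has derivative $O(1)$. Write $\beta(v)=\int\kappa(s)e^{isv}ds$. By \eqref{eqn:carlson},
\begin{equation}\label{eqn:compare}
\|m\|_\B=\|\kappa\|_1+O(1).
\end{equation}
Split $\beta$ smoothly at $|v|=1/|s|$ and integrate by parts in the outer piece. Together with $\|\beta''\|_1\les N$, this gives
\begin{equation}\label{eqn:kappa}
|\kappa(s)|\les\min\Big(\frac1{1+|s|},\frac N{s^2}\Big),\qquad|\kappa'(s)|\les\frac1{(1+|s|)^2}.
\end{equation}
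In particular $\|\kappa\|_1\les\Lambda$.

Let $(f,V)$ be a pair of energy $1/\Lambda$. Apply \eqref{eqn:transfer} to $e^{ix_0}f(x)$, and at the point $x$ use the radius $t=\vartheta^{1/2}$, where $\vartheta=1+V(x)$. The component $f_y$ is then multiplied by
\[
m\Big(\sqrt{\frac{1+y}{1+V}}\Big)=\beta\Big(\frac{y-V}\vartheta\Big)=\int\vartheta\kappa(\vartheta s)\,e^{is(y-V)}ds .
\]
By \eqref{eqn:kappa},
\[
\int\sup_{1\le\vartheta\le1+1/\Lambda}|\vartheta\kappa(\vartheta s)-\kappa(s)|\,ds
\les\int\min\Big(\frac1{\Lambda(1+|s|)},\frac N{s^2}\Big)ds\les1 .
\]
Since $\|e^{-is\Delta}f\|_2=1$, replacing $\vartheta\kappa(\vartheta s)$ by $\kappa(s)$ causes an error $O(1)$ in $L^2$. As in \eqref{eqn:G}, we obtain for all large $d$
\begin{equation}\label{eqn:lowerBR}
\|M_m\|_{(d)}\ge\Big|\int\kappa\,\Gamma_{f,V}\Big|-O(1).
\end{equation}

It remains to choose $\phi$. Let $\Omega=c\Lambda^{-397}$, where $c>0$ is a small absolute constant, and let $S=\Lambda^3/\Omega$. If $S\ge N$, then $\|\kappa\|_1\les\log S\les\log\Lambda$ and there is nothing to prove. Otherwise let $s_j=S(1+1/\Lambda)^j$ for $0\le j\le J$, where $J\les\Lambda^2$ is the first index with $s_J\ge N$.

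Choose numbers $\phi_0(s_j)$ with $\kappa(s_j)e^{i\phi_0(s_j)}\ge0$, in such a way that $|\phi_0(s_0)|\le\pi$ and consecutive values differ by at most $\pi$. Do the same at the points $-s_j$. Set $\phi_0=0$ for $|s|\le S/2$ and for $|s|\ge2s_J$, and interpolate linearly. Then $\phi_0$ is a combination of $O(\Lambda^2)$ tent functions with coefficients $O(\Lambda^2)$. By \eqref{eqn:carlson} each tent has $B$ norm $O(\Lambda)$. Thus
\[
\|\phi_0\|_B\les\Lambda^5,\qquad\|\phi_0'\|_\infty\les\Lambda^2/S .
\]
If $z,w\in\C$ make an angle $\theta\le\pi$, then $|z|\theta\le\pi|z-w|$. By \eqref{eqn:kappa}, $\kappa$ varies by $O(1/(\Lambda s_j))$ on $\pm[s_j,s_{j+1}]$. Therefore
\[
\kappa(s)e^{i\phi_0(s)}=|\kappa(s)|+O\Big(\frac1{\Lambda|s|}\Big),\qquad S\le|s|\le s_J .
\]
The integral of $|\kappa|$ over the remaining $s$ is $O(\log S)$. Hence
\[
\int\kappa\,e^{i\phi_0}=\|\kappa\|_1+O(\log\Lambda).
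\]

Let $\phi=\phi_0*\Omega\rho(\Omega\,\cdot)$, where $\rho\ge0$ is a Schwartz function of integral one with Fourier support in $[-1,1]$. Then $|\phi-\phi_0|\les\Lambda^2/(S\Omega)=1/\Lambda$, so the last formula also holds for $\phi$. Apply Proposition \ref{prop:key} with $W\approx\Lambda^5$ and $\eta=1/\Lambda$. The energy of the resulting pair is $O(\Omega\Lambda^{396})$, which is at most $1/\Lambda$ if $c$ is small. The theorem follows from \eqref{eqn:compare} and \eqref{eqn:lowerBR}. \qed

\subsection{Proof of Corollary \ref{cor:BR}}
Let $h(r)=m^\lambda(r)-e^{-r^2}$. In terms of Euler's Gamma function,
\[
\int_0^\infty h(\sqrt y)\,y^{-is}\frac{dy}y=\Gamma(-is)\Big(\frac{\Gamma(1+\lambda)}{\Gamma(1+\lambda-is)}-1\Big).
\]
This is $O(1)$ for $|s|\le1$. For $|s|\ge1$, Stirling's formula shows that its modulus is $\Gamma(1+\lambda)|s|^{-1-\lambda}+O(s^{-2})$. Integrating and dividing by $2\pi$, we find
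\[
\|h\|_\B=\frac1{\pi\lambda}+O(1).
\]
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $N=e^{1/\lambda^2}$ and
\[
m(r)=m^\lambda(r)\big[\chi(4(1-r))-\chi(N(1-r))\big].
\]
A fixed multiple of $m$ satisfies the hypothesis of Theorem \ref{thm:symbol}, and $\log\log N=2\log\frac1\lambda$.

We claim that $\|h-m\|_\B\les1$. The function $m^\lambda(r)[1-\chi(4(1-r))]-e^{-r^2}$ is a Schwartz function of $\log r$, uniformly in $\lambda$. A dyadic decomposition in $1-r$ and \eqref{eqn:carlson} show that $m^\lambda(r)\chi(N(1-r))$ has $\B$ norm $O(N^{-\lambda}/\lambda)=O(1)$. This proves the claim.

The heat maximal operator is bounded on $L^2$ uniformly in $d$ \cite[Chapter III]{St}. By \eqref{eqn:upper} and the claim, $\|M_{m^\lambda}\|_{(d)}=\|M_m\|_{(d)}+O(1)$ and $\|m\|_\B=\frac1{\pi\lambda}+O(1)$. Now apply Theorem \ref{thm:symbol}. \qed

\section{Proof of Theorem \ref{thm:beyond}}\label{sec:beyond}
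Let $H=\log|D|$. Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$. For a large prime $N$ let
\[
\kappa(s)=\sum_{n=0}^{N-1}e^{2\pi in^3/N}\varphi(s-n),\qquad b(v)=\int\kappa(s)e^{isv}ds .
\]
Then $\|b\|_B\approx N$. We shall prove that
\begin{equation}\label{eqn:gain}
\sup_d\|M_{b,H}\|_{(d)}=o(N),\qquad N\to\infty .
\end{equation}

Fix a positive integer $S$, and assume $N>3S$. For $0\le j\le S$ define
\[
R_ju(t)=\int_0^{2N}\kappa(s-j)e^{-ist}u(s)\,ds .
\]
Let $U(x,s)=e^{isH}f(x)$ and $F_j(x,\cdot)=R_j[U(x,\cdot)]$. Then
\[
b(H-t)f=F_0(\cdot,t)=e^{ijt}e^{-ijH}F_j(\cdot,t).
\]

For fixed $j$ and $1<p<\infty$, the imaginary power $e^{-ijH}=|D|^{-ij}$ is bounded on $L^p(\R^d)$ uniformly in $d$; see \cite[Chapter IV]{St} or \cite{Cow}. It is therefore bounded on $L^4_xL^4_t$ and, by the Marcinkiewicz-Zygmund theorem, on $L^{4/3}_xL^2_t$. By interpolation it is bounded on $L^2_xL^{8/3}_t$, still uniformly in $d$. It is an isometry of $L^2_xL^2_t$. Interpolating again, we find $p=p(S)>2$ such that its norm on $L^2_xL^p_t$ is at most $2$ for all $j\le S$ and all $d$. Hence
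\begin{equation}\label{eqn:shift}
\|F_0\|_{L^2_xL^p_t}^2\le\frac4S\sum_{j=1}^S\|F_j\|_{L^2_xL^p_t}^2 .
\end{equation}

The operator $R_jR_k^*$ is convolution with the Fourier transform of $\kappa(\cdot-j)\overline{\kappa(\cdot-k)}$. Its norm on $L^2$ is $O(1)$, and its kernel is $O(N)$. If $j\ne k$, the kernel is a bounded function times a quadratic Weyl sum of length at most $N$ with leading coefficient $3(k-j)/N$. It is then $O(\sqrt{N\log N})$ by Weyl's inequality. By interpolation, the $L^{p'}\to L^p$ norm of $R_jR_k^*$ is $O(N^{1-2/p})$ for $j=k$ and $o(N^{1-2/p})$ for $j\ne k$. Once $N$ is large in terms of $S$, the $TT^*$ argument gives
\[
\sum_{j=1}^S\|R_ju\|_p^2\les N^{1-2/p}\|u\|_{L^2[0,2N]}^2 .
\]
By Bernstein's inequality in $t$ and \eqref{eqn:shift},
\[
\big\|\sup_t|F_0|\big\|_2^2\les N^{2/p}\|F_0\|_{L^2_xL^p_t}^2\les\frac NS\int_0^{2N}\|U(\cdot,s)\|_2^2\,ds=\frac{2N^2}S\|f\|_2^2 .
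\]
Since $S$ is arbitrary, \eqref{eqn:gain} follows.

Next we localize. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi=1$ on $[-\frac14,\frac14]$. Since $\|b\|_2^2\approx N$ and $\|vb\|_2^2\les N$, there is a $v_0$ such that $b_N=\chi\,b(\cdot+v_0)$ has $\|b_N\|_2^2\gtrsim N$. The Fourier transform of $b_N$ is $O(1)$, so $\|b_N\|_B\gtrsim N$. By \eqref{eqn:module}, $b_N$ also satisfies \eqref{eqn:gain}.

The bounded functions $h$ supported in $[-\frac12,\frac12]$ with $\sup_d\|M_{h,H}\|_{(d)}<\infty$ form a Banach space, whose norm dominates $\|h\|_\infty$. If all of them had $\|h\|_B<\infty$, the closed graph theorem would bound $\|h\|_B$ by a multiple of that norm. The functions $b_N$ rule this out. Take $h$ in this space with $\|h\|_B=\infty$, and let $m=h\circ\log$. \qed

\section{Eigenfunction estimate}\label{sec:eigen}
For two square integrable functions $\psi_0,\psi_1$ and a measurable set $A$, put
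\[
\ell_A=\int_A|\psi_0|^2+\int_{A^c}|\psi_1|^2,\qquad\sigma_A=\int_A\psi_0\overline{\psi_1}.
\]
We write $\ell$ and $\sigma$ for these numbers when the set is $A_*=\{|\psi_1|>|\psi_0|\}$. We have $|\psi_0\psi_1|\le|\psi_0|^2$ on $A\setminus A_*$ and $|\psi_0\psi_1|\le|\psi_1|^2$ on $A_*\setminus A$. So for every $A$,
\begin{equation}\label{eqn:anyA}
\ell\le\ell_A,\qquad|\sigma-\sigma_A|\le\ell_A .
\end{equation}
We need eigenfunctions for which $\ell$ is much smaller than $|\sigma|$. For a large integer $q$, consider the conditions
\begin{equation}\label{eqn:P}
\|\psi_0\|_2,\|\psi_1\|_2=1+O(q^{-1}),\qquad\ell=O(q^{-1}),\qquad|\sigma|=\frac1{\pi\sqrt q}+O(q^{-1}).
\end{equation}
They depend only on the joint distribution of $\psi_0$ and $\psi_1$. By \eqref{eqn:anyA}, it suffices to check them for $\ell_A$ and $\sigma_A$ with any one set $A$. Keeping $A$ fixed, we see that they persist when $\psi_0,\psi_1$ are changed by $O(q^{-1})$ in $L^2$.

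\begin{lem}\label{lem:eigen}
Let $q$ be a large integer and $L=q^{32}$. There are trigonometric polynomials $\psi_0,\psi_1$ of norm one on a power of $\R/2\pi\Z$ that satisfy \eqref{eqn:P} and
\[
-\Delta\psi_0=L\psi_0,\qquad-\Delta\psi_1=(L+2)\psi_1 .
\]
\end{lem}

The proof occupies the rest of this section. A quantity is called \emph{negligible} if it is $O(e^{-cq})$ for an absolute $c>0$. For functions this refers to the $L^2$ norm.

\subsection{Wave packets}
Let $K=q^3$ and $n=K^2$. Let $\cH=\frac12\sum_j(-\partial_j^2+x_j^2-1)$ be the Hermite operator, whose eigenvalues are $0,1,2,\dots$. In one variable its ground state is $\gamma(x)=\pi^{-1/4}e^{-x^2/2}$, and
\[
\gamma_\pm(\tau,x):=e^{-i\tau\cH}[e^{\pm iK\cdot}\gamma](x)
=e^{-\frac i2K^2\sin\tau\cos\tau}\,e^{\pm iKx\cos\tau}\,\gamma(x\mp K\sin\tau).
\]
These two packets cross when $\tau\in\pi\Z$. We have
\begin{equation}\label{eqn:fringe}
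\gamma_+\overline{\gamma_-}=e^{-K^2\sin^2\tau}\,e^{2iKx\cos\tau}\,\gamma(x)^2,\qquad\langle\gamma_+,\gamma_-\rangle=e^{-K^2}.
\end{equation}
Let $\tau_j=\pi j/(2n)$. For each $q$-th root of unity $\zeta$ define
\[
h_\zeta=\frac{\zeta\gamma_++\gamma_-}{\sqrt2},\qquad
\Psi_\zeta(\tau,x)=\prod_{j=1}^nh_\zeta(\tau-\tau_j,x_j),\quad x\in\R^n .
\]
Then $\Psi_\zeta(\tau)=e^{-i\tau\cH}\Psi_\zeta(0)$, and
\[
\langle\Psi_\zeta,\Psi_{\zeta'}\rangle=\Big(\frac{1+\zeta\overline{\zeta'}}2+O(e^{-K^2})\Big)^n .
\]
So the $\Psi_\zeta(\tau)$ are orthonormal up to negligible errors. Set
\[
u_0=q^{-1/2}\sum_{\zeta\ne1}\Psi_\zeta,\qquad u_1=\Psi_1 .
\]
Both have norm $1+O(q^{-1})$. Since $\|\cH^{1/2}\gamma_\pm\|_2^2=K^2/2$, we have $\|\cH^{1/2}\Psi_\zeta\|_2^2\les nK^2=q^{12}$. Therefore
\begin{equation}\label{eqn:energy}
\|\cH^{1/2}u_0\|_2^2+\|\cH^{1/2}u_1\|_2^2\les q^{13}.
\end{equation}
For each $\tau$ we now choose a set $A_\tau\subset\R^n$. We write $\ell(\tau)$ and $\sigma(\tau)$ for the numbers $\ell_{A_\tau}$ and $\sigma_{A_\tau}$ of the functions $u_0(\tau),u_1(\tau)$.

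\subsection{Estimation when the packets are separated}
Suppose that $\tau$ lies in $[\frac\pi2+K^{-1/2},\pi-K^{-1/2}]$ modulo $\pi$. Then $K^2\sin^2(\tau-\tau_j)\gtrsim K$ for all $j$. Up to a negligible error, $\gamma_+(\tau-\tau_j)$ is supported on the half-line where $x_j\sin(\tau-\tau_j)>0$, and $\gamma_-(\tau-\tau_j)$ on its complement. Hence $h_\zeta-\zeta h_1$ is negligible on the first half-line and $h_\zeta-h_1$ is negligible on the second.

Let $\nu(x)$ be the number of $j$ with $x_j\sin(\tau-\tau_j)>0$. Changing one factor at a time, we see that $\Psi_\zeta-\zeta^\nu\Psi_1$ is negligible. Take
\[
A_\tau=\{x:q\text{ does not divide }\nu(x)\}.
\]
On $A_\tau$ we have $\sum_{\zeta\ne1}\zeta^\nu=-1$. So, up to negligible errors,
\[
1_{A_\tau}u_0=-q^{-1/2}1_{A_\tau}u_1,\qquad
\int_{A_\tau^c}|u_1|^2=\frac1q\sum_\zeta\langle\zeta^\nu\Psi_1,\Psi_1\rangle=\frac1q .
\]
We conclude that
\begin{equation}\label{eqn:far}
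\ell(\tau)=O(q^{-1}),\qquad\sigma(\tau)=-q^{-1/2}+O(q^{-1}).
\end{equation}

\subsection{Estimation when many packets overlap}
For all other $\tau$, let $A_\tau=\{|u_1|>|u_0|\}$. Suppose that $\tau\in[0,\frac\pi2]$ modulo $\pi$. Then $|\sin(\tau-\tau_j)|\le1/K$ for at least $K/2$ indices $j$. Consider the factor with such an index, and let $\zeta\ne1$. By \eqref{eqn:fringe},
\[
\big\||h_\zeta|^2-|h_1|^2\big\|_1=\int\big|\operatorname{Re}\big((\zeta-1)\gamma_+\overline{\gamma_-}\big)\big|\,dx\gtrsim|\zeta-1|\gtrsim q^{-1}.
\]
The Cauchy-Schwarz inequality gives $\||h_\zeta|-|h_1|\|_2\gtrsim q^{-1}$. Since $\|h_\zeta\|_2^2=1+O(e^{-K^2})$, it follows that
\[
\int|h_\zeta h_1|\le1-cq^{-2}.
\]
For the remaining factors this integral is at most $1+O(e^{-K^2})$. Thus $\int|\Psi_\zeta\Psi_1|\les e^{-cK/(2q^2)}$, which is negligible. Hence
\begin{equation}\label{eqn:near}
\ell(\tau)+|\sigma(\tau)|\le2\int|u_0u_1|\quad\text{is negligible.}
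\end{equation}

The $\tau\in[0,2\pi]$ covered by neither \eqref{eqn:far} nor \eqref{eqn:near} form a set of measure $O(q^{-3/2})$. On this set $\ell(\tau)$ and $\sigma(\tau)$ are $O(1)$. Since $\int_{\pi/2}^\pi e^{-2i\tau}d\tau=i$, we obtain
\begin{equation}\label{eqn:average}
\frac1{2\pi}\int_0^{2\pi}\ell(\tau)\,d\tau=O(q^{-1}),\qquad
\frac1{2\pi}\int_0^{2\pi}e^{-2i\tau}\sigma(\tau)\,d\tau=\frac{-i}{\pi\sqrt q}+O(q^{-1}).
\end{equation}

\subsection{Removing the time variable}
Give $\C$ the measure $\pi^{-1}e^{-|z|^2}dz$ and write $z=\rho e^{i\tau}$. The functions
\[
e_k(z)=z^k/\sqrt{k!}=r_k(\rho)e^{ik\tau}
\]
have norm one. On $\R^n\times\C$ consider
\[
v_0(x,z)=e_L(z)\,u_0(\tau,x),\qquad v_1(x,z)=e_L(z)\,e^{2i\tau}u_1(\tau,x).
\]
By \eqref{eqn:average}, they satisfy \eqref{eqn:P} with the set $\{(x,z):x\in A_\tau\}$.

Expand $u_j(\tau)=\sum_ke^{-ik\tau}u_{j,k}$ for $j=0,1$, where $\cH u_{j,k}=ku_{j,k}$. Put
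\[
P_j=\sum_{k\le q^{15}}u_{j,k}(x)\,e_{L+2j-k}(z).
\]
We claim that $\|P_j-v_j\|_2=O(q^{-1})$. By \eqref{eqn:energy}, the terms of $v_j$ with $k>q^{15}$ have total norm $O(q^{-1})$. Log-convexity of the Gamma function gives $\Gamma(k+\frac32)\ge k!\,(k+\frac12)^{1/2}$, so
\[
\|r_{k+1}-r_k\|_2^2=2-\frac{2\,\Gamma(k+\frac32)}{k!\sqrt{k+1}}\le\frac1{k+1}.
\]
Hence $\|r_{L+2j-k}-r_L\|_2\les q^{15}L^{-1/2}=q^{-1}$ for $k\le q^{15}$. The claim follows by orthogonality in $k$. So $P_0,P_1$ satisfy \eqref{eqn:P}.

Divide $P_0$ and $P_1$ by $\prod_j\gamma(x_j)$, and multiply the measure by $\prod_j\gamma(x_j)^2$. This does not affect \eqref{eqn:P}. We obtain polynomials $Q_0,Q_1$ in independent standard real Gaussian variables $G_1,\dots,G_{n+2}$. Define the Hermite polynomials $\mathrm{He}_k$ by $e^{wG-w^2/2}=\sum_k\mathrm{He}_k(G)w^k/k!$. Since $z^k$ is harmonic and homogeneous, it is a combination of products of Hermite polynomials of total degree $k$. Therefore $Q_0$ is a linear combination of the products
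\begin{equation}\label{eqn:hermite}
\prod_{j=1}^{n+2}\mathrm{He}_{k_j}(G_j)
\end{equation}
with $\sum k_j=L$, and $Q_1$ is a linear combination of those with $\sum k_j=L+2$.

\subsection{Passing to the torus}
Let $x_{j,l}$, for $j\le n+2$ and $l\le J$, be the coordinates on $(\R/2\pi\Z)^{(n+2)J}$. Put $X_{j,l}=\sqrt{2/J}\cos x_{j,l}$, and define $Y_{j,k}$ by
\[
\prod_{l=1}^J(1+wX_{j,l})=\sum_kY_{j,k}\frac{w^k}{k!}.
\]
Then $-\Delta Y_{j,k}=kY_{j,k}$. Replace each product \eqref{eqn:hermite} in $Q_0$ and $Q_1$ by $\prod_jY_{j,k_j}$. This gives eigenfunctions $\psi_0^J,\psi_1^J$ with eigenvalues $L$ and $L+2$.

By Newton's identities, $Y_{j,k}$ is a fixed polynomial in the power sums $\sum_lX_{j,l}^i$, $i\le k$. As $J\to\infty$, these sums converge jointly in distribution to $G_j$ for $i=1$, to $1$ for $i=2$, and to $0$ for $i\ge3$. So the $Y_{j,k}$ converge jointly in distribution to $\mathrm{He}_k(G_j)$, and $(\psi_0^J,\psi_1^J)$ converges in distribution to $(Q_0,Q_1)$.

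The norms converge as well. Indeed, distinct products $\prod_jY_{j,k_j}$ are orthogonal, and $\|Y_{j,k}\|_2^2=(k!)^2J^{-k}\binom Jk\to k!$. By Skorokhod's theorem these distributions can be realized on one probability space with almost sure convergence, which is then also convergence in $L^2$. Hence $\psi_0^J,\psi_1^J$ satisfy \eqref{eqn:P} for large $J$. Normalizing them proves Lemma \ref{lem:eigen}. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}
If $g=0$, take $f=1$ and $V=0$. Otherwise choose an integer $q\approx(W/\eta)^2$ that is large enough for Lemma \ref{lem:eigen} to apply and to give $|\sigma|\approx q^{-1/2}$. Let $\psi_0,\psi_1$ be as in the lemma, and let $A=\{|\psi_1|>|\psi_0|\}$.

\subsection{One factor}
Let $0<\omega\le\Omega$, and let $w\in\C$ satisfy $|w|=|\sigma|$. Rescale the torus so that the two eigenvalues become $\omega L/2$ and $\omega L/2+\omega$. Multiply $\psi_1$ by a unimodular constant so that $\int_A\psi_0\overline{\psi_1}=w$. By orthogonality, $\int_{A^c}\psi_0\overline{\psi_1}=-w$. Put
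\[
f=\frac{\psi_0+\psi_1}{\sqrt2},\qquad V=\frac{\omega L}2+\omega1_A .
\]
This is a pair of energy $\Omega L$, and
\[
\sqrt2\,\big(e^{-isV}e^{-is\Delta}f-f\big)=(e^{-i\omega s}-1)1_A\psi_0+(e^{i\omega s}-1)1_{A^c}\psi_1 .
\]
Take the inner product with $f$ and use $\ell=O(q^{-1})$. We find, uniformly in $s\in\R$,
\begin{equation}\label{eqn:one}
\begin{split}
\Gamma_{f,V}(s)&=1+\tfrac12(e^{-i\omega s}-1)w-\tfrac12(e^{i\omega s}-1)\overline w+O(q^{-1})\\
&=1+i\operatorname{Im}\big(w(e^{-i\omega s}-1)\big)+O(q^{-1}).
\end{split}
\end{equation}
Thus one factor changes the phase by an amount of order $q^{-1/2}$, while the modulus drops by only $O(q^{-1})$.

\subsection{Tensor products}
Let $k=\lceil W/|\sigma|\rceil\approx Wq^{1/2}$. Since $\phi$ is real, $g(-\omega)=\overline{g(\omega)}$, and
\[
\phi(s)=\operatorname{Im}\int_0^\Omega2i\,\overline{g(\omega)}\,e^{-i\omega s}\,d\omega .
\]
Choose $\omega\in(0,\Omega]$ at random with density $2|g|/\|g\|_1$. Given $\omega$, choose $w$ at random on the circle $|w|=|\sigma|$ with mean
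\[
\frac{\|g\|_1}k\cdot\frac{i\,\overline{g(\omega)}}{|g(\omega)|}.
\]
This is possible because $\|g\|_1\le k|\sigma|$. Then $\E\operatorname{Im}(we^{-i\omega s})=\phi(s)/k$. Since $|\phi|/k\les q^{-1/2}$, \eqref{eqn:one} gives
\[
\E\,\Gamma_{f,V}(s)=e^{i(\phi(s)-\phi(0))/k}+O(q^{-1}).
\]

Take $k$ independent copies $(f_j,V_j)$ of this random pair. On the product of their tori put
\[
\tilde f(x_1,\dots,x_k)=\prod_jf_j(x_j),\qquad\tilde V(x_1,\dots,x_k)=\sum_jV_j(x_j).
\]
This is a pair of energy
\[
k\Omega L\les\Omega Wq^{65/2}\les\Omega(W/\eta)^{66},
\]
and its correlation is $\prod_j\Gamma_{f_j,V_j}$. We use independence, and the inequality $|z_1^k-z_2^k|\le k|z_1-z_2|$ for $|z_1|,|z_2|\le1$. Since $k/q\les\eta$, we get
\[
\E\,\Gamma_{\tilde f,\tilde V}(s)=e^{i(\phi(s)-\phi(0))}+O(\eta)
\]
uniformly in $s$. Therefore
\[
\E\Big|\int\kappa\,\Gamma_{\tilde f,\tilde V}\Big|\ge\Big|\int\kappa\,e^{i\phi}\Big|-C\eta\|\kappa\|_1 ,
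\]
and some realization of $(\tilde f,\tilde V)$ has the required property. \qed

\begin{thebibliography}{99}
\bibitem{Bec} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.
\bibitem{Bou} J. Bourgain, \emph{On high-dimensional maximal functions associated to convex bodies}, Amer. J. Math. \textbf{108} (1986), 1467--1476.
\bibitem{BouS} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130} (2016), 393--396.
\bibitem{Car} A. Carbery, \emph{An almost-orthogonality principle with applications to maximal functions associated to convex bodies}, Bull. Amer. Math. Soc. \textbf{14} (1986), 269--273.
\bibitem{Cow} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983), 267--283.
\bibitem{CM} M. Cowling and G. Mauceri, \emph{On maximal functions}, Rend. Sem. Mat. Fis. Milano \textbf{49} (1979), 79--87.
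\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. \textbf{189} (2019), 837--861.
\bibitem{GaSeM} G. Garrig\'os and A. Seeger, \emph{A note on maximal operators associated with Hankel multipliers}, Rev. Un. Mat. Argentina \textbf{50} (2009), 137--148.
\bibitem{GW} F. Guo and X. Wang, \emph{A sharp $L^{4/3}$ estimate for the maximal Bochner-Riesz operator in the plane}, arXiv:2612.40130.
\bibitem{HNS} Y. Heo, F. Nazarov, and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.
\bibitem{KS} B. S. Kashin and A. A. Saakyan, \emph{Orthogonal series}, Amer. Math. Soc., 1989.
\bibitem{KT} C. E. Kenig and P. A. Tomas, \emph{Maximal operators defined by Fourier multipliers}, Studia Math. \textbf{68} (1980), 79--83.
\bibitem{Kim} J. Kim, \emph{A characterization of maximal operators associated with radial Fourier multipliers}, arXiv:1501.07669.
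\bibitem{PW} D. N. Page and W. K. Wootters, \emph{Evolution without evolution: dynamics described by stationary observables}, Phys. Rev. D \textbf{27} (1983), 2885--2892.
\bibitem{Shor} P. W. Shor, \emph{Scheme for reducing decoherence in quantum computer memory}, Phys. Rev. A \textbf{52} (1995), R2493--R2496.
\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}, Princeton University Press, 1970.
\bibitem{Tao} T. Tao, \emph{The weak-type endpoint Bochner-Riesz conjecture and related topics}, Indiana Univ. Math. J. \textbf{47} (1998), 1097--1124.
\end{thebibliography}
\end{document}
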